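\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}^{d-1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pe}{\partial^e}
\newcommand{\tn}{\tilde n}

\title{Lower large deviations for the maximal flow through a domain of $\RR^d$ with dependent capacities}
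\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
We study the maximal flow $\phi_n$ between two parts of the boundary of a domain $n\Omega$, when the edges of $\ZZ^d$, $d\geq 2$, carry stationary random capacities. For independent capacities with an exponential moment, Cerf and Th\'eret showed that the lower large deviations of $\phi_n/n^{d-1}$ are of surface order. Dembin and Th\'eret found the rate for independent bounded capacities. We obtain the surface order and the rate without independence and without any moment condition. The results cover mixing environments with a unique infinite cluster and a positive flow constant. They also cover positive capacities driven by a Gaussian field whose correlations decay like $|x|^{-\alpha}$, for every $\alpha>d-1$. This range of exponents is optimal.

\section{Definitions and main results}

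Let $d\geq2$. Every nearest neighbour edge $e$ of $\ZZ^d$ receives a random capacity $t(e)\in[0,+\infty]$. We suppose throughout that the law of $t$ is invariant under the translations of $\ZZ^d$. The capacity of a set $E$ of edges is $V(E)=\sum_{e\in E}t(e)$. For $S\subset\ZZ^d$, the set $\pe S$ consists of the edges with exactly one endpoint in $S$. A \emph{cluster} is a connected component of the graph on $\ZZ^d$ formed by the edges of positive capacity.

Let $\Omega\subset\RR^d$ be a bounded open set whose boundary $\Gamma$ has zero Lebesgue measure. Let $\Gamma^1,\Gamma^2$ be disjoint relatively open subsets of $\Gamma$. We use the discretisation of \cite{CTlow}, dilated by $n$:
\begin{align*}
\Omega_n&=\{x\in\ZZ^d: d_\infty(x,n\Omega)<1\},\qquad
\Gamma_n=\{x\in\Omega_n: x\text{ has a neighbour outside }\Omega_n\},\\
\Gamma^i_n&=\{x\in\Gamma_n: d_\infty(x,n\Gamma^i)<1,\ d_\infty(x,n\Gamma^{3-i})\geq1\},\qquad i=1,2 .
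\end{align*}
Let $E_n$ be the set of the edges with both endpoints in $\Omega_n$. By the max-flow min-cut theorem, the maximal flow from $\Gamma^1_n$ to $\Gamma^2_n$ in $\Omega_n$ is
\begin{equation}\label{mincut}
\phi_n=\min\{V(\pe S\cap E_n):\ \Gamma^1_n\subset S\subset\Omega_n\setminus\Gamma^2_n\}.
\end{equation}
We call the domain \emph{regular} if $\Omega$ is Lipschitz, $\dist(\Gamma^1,\Gamma^2)>0$, and the relative boundaries of $\Gamma^1$ and $\Gamma^2$ in $\Gamma$ are negligible for the Hausdorff measure $\HH$.

Our hypotheses on the capacities are the following.
\begin{itemize}
\item[(H1)] One of the conditions (M) and (G) holds.
\begin{itemize}
\item[(M)] For every $\kappa>0$ there is $C_\kappa$ such that
$$C_\kappa^{-1}\,\PP[A]\,\PP[B]\leq\PP[A\cap B]\leq C_\kappa\,\PP[A]\,\PP[B]$$
whenever $A$ and $B$ are determined by the edges in sets $Y$ and $Z$ of $\RR^d$ with $\dist(Y,Z)\geq\max(C_\kappa,\kappa\diam Y)$.
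\item[(G)] $t(\langle x,y\rangle)=\exp h(X_x,X_y)$, where $h:\RR^2\to\RR$ is symmetric, Lipschitz and nondecreasing in each variable, and $X_x=\sum_{z\in\ZZ^d}K(x-z)\xi_z$. Here the $\xi_z$ are independent standard Gaussian variables, and
$$0\leq K(x)\leq C(1+|x|)^{-(d+\alpha)/2}\qquad\text{for some }\alpha>d-1 .$$
\end{itemize}
\item[(H2)] Almost surely there is at most one infinite cluster.
\item[(H3)] The flow constant of the capacities $t\wedge1$ is positive in every direction.
\item[(H4)] There are $M<\infty$ and $c_0>0$ such that $\PP[A\cap\{t(e)\leq M\}]\geq c_0\,\PP[A]$ for every edge $e$ and every decreasing event $A$.
\end{itemize}
Section \ref{s:def} defines the flow constant $\nu$, the surface tensions $\nu_\beta$, the class $\cC$ of continuous cuts, and the energy $\I_g(F)$ of a cut $F$ for a surface tension $g$. In terms of these objects we set
\begin{equation}\label{defJ}
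\phi_\Omega=\inf_{F\in\cC}\I_\nu(F),\qquad
J(\lambda)=\inf_{F\in\cC}\ \sup_{\beta>0}\ \big(\I_{\nu_\beta}(F)-\beta\lambda\big).
\end{equation}

\begin{thm}\label{t1}
Under {\rm(H1)}, {\rm(H2)} and {\rm(H3)}, for every $\lambda<\phi_\Omega$,
$$\limsup_{n\to\infty}\frac1{n^{d-1}}\log\PP[\phi_n\leq\lambda n^{d-1}]<0 .$$
\end{thm}

\begin{thm}\label{t2}
Suppose that {\rm(H1)--(H4)} hold and that the domain is regular. For every $\lambda>0$,
$$-J(\lambda-)\leq\liminf_{n\to\infty}\frac{\log\PP[\phi_n\leq\lambda n^{d-1}]}{n^{d-1}}
\leq\limsup_{n\to\infty}\frac{\log\PP[\phi_n\leq\lambda n^{d-1}]}{n^{d-1}}\leq-J(\lambda).$$
Since $J$ is nonincreasing, the limit exists and equals $-J(\lambda)$ for all but countably many $\lambda$. The function $J$ is positive on $[0,\phi_\Omega[$. If the capacities are integrable, then $\phi_n/n^{d-1}\to\phi_\Omega$ in $L^1$, so the threshold $\phi_\Omega$ cannot be increased.
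\end{thm}

\begin{rem}
Suppose that the capacities are independent with a common law $\Lambda\neq\delta_\infty$, and that $\Lambda(0)<1-p_c(d)$. Then (H1)--(H4) hold: see \cite{Gri} for (H2), and section \ref{s:nu} for (H3). Thus Theorem \ref{t1} contains the theorem of Cerf and Th\'eret \cite{CTlow}, who also assume an exponential moment and a piecewise $C^1$ boundary. Dembin and Th\'eret \cite{DT} obtained the rate, and a large deviation principle for almost minimal cutsets, for independent bounded capacities in regular domains with a piecewise $C^1$ boundary. Both papers rest on Zhang's bound on the size of a minimal cutset \cite{Zhang} and on the cylinder estimates of Rossignol and Th\'eret \cite{RTlow}. These two results assume independence, and our proofs use neither.
\end{rem}

\begin{rem}
Condition (M) holds for every field with a finite range of dependence. It also follows from exponential ratio weak mixing; see \cite{Alex} for Markov fields and \cite{DGR} for the supercritical FK-Ising model. Hypothesis (H4) holds if the capacities are bounded, if they are finite and positively associated, or if the conditional probability of $\{t(e)\leq M\}$ given the other edges is bounded below. Condition (G) implies the three other hypotheses: (H2) is obvious, (H4) follows from the Harris inequality for $\xi$, and (H3) is proved in section \ref{s:H3}.
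\end{rem}

\begin{rem}\label{r:alpha}
The range $\alpha>d-1$ is optimal. Take $K(x)=(1+|x|)^{-(d+\alpha)/2}$ and $t(\langle x,y\rangle)=e^{X_x+X_y}$, and consider the flow between opposite faces of a cube. If $\alpha>d-1$, then $\phi_\Omega>0$ and both theorems apply. If $0<\alpha\leq d-1$, then $\log\PP[\phi_n\leq\lambda n^{d-1}]=o(n^{d-1})$ for every $\lambda>0$ (section \ref{s:ex}). The exponent $d-1$ also appears in disconnection by Gaussian excursion sets. There, Severo \cite{Sev} proved surface order for a class of fields with $\alpha>d$ and conjectured it for $\alpha>d-1$, and Chiarini, Muirhead and Nitzschner \cite{CMN} studied $\alpha\leq d-1$. The capacities in (G) are positive, so we do not prove that conjecture.
\end{rem}

\begin{rem}\label{r:uniq}
Hypothesis (H2) cannot be dropped. In section \ref{s:ex} we give bounded capacities with a finite range of dependence for which (H3) holds and $\phi_\Omega>0$, but $\phi_n=0$. We do not identify the correct threshold when (H2) fails. Nor do we decide whether the limit in Theorem \ref{t2} exists at a jump of $J$.
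\end{rem}

\section{Computation of $\phi_\Omega$ and of $J$}\label{s:def}

\subsection{Geometric notations}

We write $|A|$ for the Lebesgue measure of $A\subset\RR^d$. The reduced boundary of a set $A$ of finite perimeter is $\partial^*A$, and its exterior normal is $v_A$. We refer to \cite{AFP} for the standard facts on these sets. The letter $C$ denotes constants which may change from line to line.

A \emph{cube} $Q$ is a closed cube of $\RR^d$, of any orientation, together with a unit vector $v$ orthogonal to one of its faces, which we call its normal. If $x_Q$ is its centre, we put $H_Q=\{x:(x-x_Q)\cdot v<0\}$. When a subset of $\RR^d$ is used as a set of vertices, it stands for its intersection with $\ZZ^d$.

\subsection{Flow in a cube}

Let $E(Q)$ be the set of the edges with at least one endpoint in $Q$, and let
$$\tau(Q)=\min\{V(\pe S\cap E(Q)):\ S\subset\ZZ^d,\ S\triangle H_Q\subset Q\}.$$
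For $\beta>0$ and a cube $Q$ of side $R$ we put $a_\beta(Q)=-R^{1-d}\log\EE[e^{-\beta\tau(Q)}]$. Lemma \ref{l:tension} shows that, under (H1) and (H4), the limit
\begin{equation}\label{nubeta}
\nu_\beta(v)=\lim a_\beta(Q)
\end{equation}
exists when the side of $Q$ tends to infinity and its normal tends to $v$. This quantity is the analogue for flows of the averaged surface tension of Wouts \cite{Wouts}.

\subsection{Definition of $\nu$}\label{s:nu}

We define the flow constant through stationary divergence free fields, as is customary in homogenisation \cite{JKO}. If $g$ is a function of the capacities, $g(x)$ denotes its value for the capacities seen from $x\in\ZZ^d$. We write
$$t_i=t(\langle0,e_i\rangle),\qquad\nabla_ig(x)=g(x+e_i)-g(x),\qquad\nabla_i^*g(x)=g(x-e_i)-g(x).$$
A \emph{stream} is a vector $f=(f_1,\dots,f_d)$ of integrable functions of the capacities such that $|f_i|\leq t_i$ and $\sum_i\nabla_i^*f_i=0$ almost surely. The set $W$ of the means $\EE f$ of the streams is convex and symmetric. The flow constant is
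$$\nu(v)=\sup_{\sigma\in W}\sigma\cdot v\in[0,+\infty].$$
Hypothesis (H3) says that the means of the streams bounded by $1$ fill a neighbourhood of $0$.

\begin{lem}\label{l:dual}
If the capacities are integrable and $Q_R$ is a cube of side $R$ and normal $v$, then $\limsup_{R\to\infty}R^{1-d}\,\EE\tau(Q_R)\leq\nu(v)$.
\end{lem}

\begin{proof}
On bounded random vectors consider the seminorm $p(g)=\EE\sum_it_i|g_i|$. Let $\mu=\inf p(v+\nabla\psi)$, over all bounded functions $\psi$ of the capacities. The Hahn--Banach theorem gives a linear form dominated by $p$ which vanishes on gradients and takes the value $\mu$ at $v$. By $L^1$ duality it has the form $g\mapsto\EE[f\cdot g]$ with $|f_i|\leq t_i$. Since it vanishes on gradients, $f$ is a stream. Hence $\mu=v\cdot\EE f\leq\nu(v)$.

Choose $\psi$ with $|\psi|\leq A$ and $p(v+\nabla\psi)\leq\nu(v)+\eps$. Write $Q=Q_R$ and $u(x)=(x-x_Q)\cdot v+\psi(x)$. For $\ell\in[0,T]$, let $S_\ell$ coincide with $\{u<\ell\}$ in $Q$ and with $H_Q$ outside $Q$. An edge $\langle x,x+e_i\rangle$ can belong to $\pe S_\ell$ only if $-A-1\leq(x-x_Q)\cdot v\leq T+A+1$. At most $(T+2A+2+\sqrt d)(R+\sqrt d)^{d-1}$ vertices of $Q$ satisfy this condition, and only $O(R^{d-2})$ such edges leave $Q$. An edge inside $Q$ is cut for a set of levels $\ell$ of measure at most $|v_i+\nabla_i\psi(x)|$. Averaging over $\ell$ gives
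$$\limsup_{R\to\infty}R^{1-d}\,\EE\tau(Q_R)\leq\frac{T+2A+2+\sqrt d}{T}\,(\nu(v)+\eps).$$
Let $T\to\infty$ and then $\eps\to0$.
\end{proof}

For independent integrable capacities, the limit of $R^{1-d}\EE\tau(Q_R)$ is the flow constant used in \cite{CTlow}, and it is positive when $\Lambda(0)<1-p_c(d)$ (see \cite{RTcont}). So our $\nu$ is at least as large as theirs. Applied to $t\wedge1$, this gives (H3) in the independent case.

We call \emph{inner norm} a norm $N(v)=\max_j|\sigma_j\cdot v|$, where the $\sigma_j$ are finitely many interior points of $W$ spanning $\RR^d$. Under (H3), $\nu$ is the increasing limit of a sequence of inner norms.

\subsection{Definition of the surface energies}

The sets $O^i=\{x:\dist(x,\Gamma^i)<1\wedge\dist(x,\Gamma\setminus\Gamma^i)\}$, $i=1,2$, are open and disjoint, and $O^i\cap\Gamma=\Gamma^i$. We put
$$D=\Omega\cup O^1\cup O^2,\qquad\widehat F=F\cup(O^1\setminus\Omega)\quad\text{for }F\subset\Omega .$$
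Let $\cC$ be the class of the Borel sets $F\subset\Omega$ such that $\widehat F$ has finite perimeter in $D$, with the distance $|F\triangle F'|$. For $F\in\cC$ and an even function $g\geq0$ on the unit sphere, let
$$\I_g(F)=\int_{\partial^*\widehat F\cap D}g(v_{\widehat F})\,d\HH .$$
The domain of integration is $(\partial^*F\cap\Omega)\cup(\Gamma^2\cap\partial^*F)\cup(\Gamma^1\cap\partial^*(\Omega\setminus F))$, so this is the energy considered in \cite{CTlow}. This completes the definitions \eqref{defJ}.

If $N$ is a norm, the sets $\{F\in\cC:\I_N(F)\leq b\}$ are compact. Consequently, under (H3),
\begin{equation}\label{supN}
\phi_\Omega=\sup_{N\text{ inner norm}}\ \inf_{F\in\cC}\I_N(F).
\end{equation}
Indeed, let $N_k\uparrow\nu$ and let $b$ exceed the right hand side. The nonempty compact sets $\{\I_{N_k}\leq b\}$ decrease, so they have a common point $F$. By monotone convergence, $\I_\nu(F)\leq b$.

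\section{Sketch of the proof}

The number of edges of a minimal cutset is not under control, since many of them may have zero capacity. We therefore follow only the trace of the set $S$ of \eqref{mincut} on the large clusters.

In section \ref{s:comp} we work in a typical environment. We test a cut against stationary streams, and show that its trace on the infinite cluster is close to a set of finite perimeter whose energy is at most the capacity of the cut. In section \ref{s:blocks} we turn this into a property of large blocks. The blocks where it fails are covered by sparse obstacles. In the Gaussian case, obstacles occur at all scales. One of side $r$ has probability about $\exp(-r^\alpha)$ and can be enclosed by a surface of area $r^{d-1}$; this is the origin of the condition $\alpha>d-1$. In section \ref{s:coarse} we erase the small components of the resulting coarse interface and apply a Peierls estimate to the others. This proves Theorem \ref{t1}, and also gives exponential tightness.

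Theorem \ref{t2} then follows the scheme of the $L^1$ theory of phase coexistence \cite{BIV,Cerf}, which was brought to flows in \cite{CTlow,DT}. The erasure of small components comes from that theory as well. The surgery of section \ref{s:glue} adapts the one in \cite{CTlow}, and Lemma \ref{l:poly} is a variant of the polyhedral approximation in \cite{CTlln}.

\section{Cutsets of bounded capacity and compactness}\label{s:comp}

This section uses only (H2), (H3) and ergodicity. Ergodicity is clear under (G). Under (M), let $A$ be an invariant event and let $A'$ be a local event. A distant translate $A''$ of $A'$ satisfies
$$C_1^{-1}\,\PP[A'](1-\PP[A'])\leq\PP[A'\setminus A'']\leq2\,\PP[A\triangle A'].$$
The right hand side can be made arbitrarily small, so $\PP[A]\in\{0,1\}$.

\subsection{Testing a cut against a stream}

Let $w$ be the indicator of the event that the cluster of $0$ is infinite, and let $\theta=\EE w$. If $f$ is a stream and $A$ is a finite cluster, then testing $\sum_j\nabla_j^*f_j=0$ against $x\mapsto x_i\ind_A(x)$ gives $\sum_{x\in A}f_i(x)=0$. By the mass transport principle, $\EE[(1-w)f]=0$. Thus $wf$ is a stream with the same mean as $f$, and (H3) implies $\theta>0$.

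For $e=\langle x,x+e_i\rangle$ we write $e^+=x+e_i$.

\begin{lem}\label{l:test}
Let $p\in\{1,2\}$, let $f\in L^p$ be a stream of mean $\sigma$, and let $\eps>0$. There are a constant $A$ and a function $r\geq0$ of the capacities, with $\|r\|_p\leq\eps$, such that almost surely, for all $S\subset\ZZ^d$ and all finitely supported $\varphi:\ZZ^d\to\RR$,
\begin{equation}\label{test}
\frac1\theta\Big|\sum_{x\in S}w(x)\,\sigma\cdot\nabla\varphi(x)\Big|
\leq\sum_{e\in\pe S}t(e)|\varphi(e^+)|+A\sum_{x}|\nabla^2\varphi(x)|
+A\!\!\sum_{\substack{e\in\pe S\\ t(e)\geq1/A}}\!\!|\nabla\varphi(e^+)|+\sum_xr(x)|\nabla\varphi(x)|.
\end{equation}
\end{lem}

\begin{proof}
We may suppose that $f=wf$. In the space of the square integrable functions vanishing on $\{w=0\}$, consider the functions $\nabla_j^*a$, where $a$ is bounded and vanishes outside $\{w=1,\,t_j\geq1/A\}$ for some $A$. A function orthogonal to all of them is constant along the infinite cluster. By (H2) and ergodicity it is a multiple of $w$. Hence these functions span a dense subspace of the centred functions. Truncating first if $p=1$, we can write
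$$f_i=\frac{\sigma_i}{\theta}\,w+\sum_j\nabla_j^*a_{ij}+r_i,$$
where $\|r_i\|_p$ is as small as we wish and $a_{ij}$ is bounded and vanishes unless $t_j\geq1/A$.

Let $s=\ind_S$. We have $\sum_{x,i}f_i\nabla_i(s\varphi)=0$ and $\nabla_i(s\varphi)=s\nabla_i\varphi+\varphi(\cdot+e_i)\nabla_is$. So $|\sum_{x,i}sf_i\nabla_i\varphi|$ is bounded by the first term on the right of \eqref{test}. We insert the decomposition of $f_i$ and use
$$\sum_x(\nabla_j^*a_{ij})\,s\,\nabla_i\varphi=\sum_xa_{ij}\big(s\,\nabla_j\nabla_i\varphi+\nabla_i\varphi(\cdot+e_j)\,\nabla_js\big).$$
This gives \eqref{test} after increasing $A$.
\end{proof}

\subsection{Limits of cuts}

For an integer $L$ and $S\subset\ZZ^d$, let
$$\mu_S=L^{1-d}\sum_{e\in\pe S}t(e)\,\delta_{e^+/L}.$$
The second step of the next proof is in the spirit of compensated compactness \cite{Murat}.

\begin{lem}\label{l:comp}
Let $B=\,]-2,3[^d$ and let $\sigma_1,\dots,\sigma_k\in W$. Almost surely the following holds. Let $S=S_L$ be sets such that $\mu_S(B)$ stays bounded along a sequence $L\to\infty$. Then along a subsequence, vaguely in $B$,
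$$\mu_S\to\mu,\qquad\frac1{\theta L^d}\sum_{x\in S}w(x)\,\delta_{x/L}\to\ind_F\,dx,$$
where the set $F$ and the measure $\mu$ satisfy $|\int_F\sigma_j\cdot\nabla\varphi\,dx|\leq\int|\varphi|\,d\mu$ for all $j$ and all $\varphi\in C^\infty_c(B)$.
\end{lem}

\begin{proof}
For an integrable $g$, the ergodic theorem says that $L^{-d}\sum_xg(x)\delta_{x/L}\to\EE g\,dx$ vaguely, almost surely. We use this for countably many functions $g$, none of which depends on $S$. Along a subsequence, $\mu_S\to\mu$ and the second measure converges to $u\,dx$, with $0\leq u\leq1$.

\emph{Step 1.} Apply \eqref{test} with $p=1$ to $L^{1-d}\varphi(\cdot/L)$. Only $O(L^{d-1})$ edges of $\pe S$ in $LB$ have a capacity at least $1/A$. So the two middle terms are $O(1/L)$. The last term is asymptotically at most $C\eps$. Hence $|\int u\,\sigma_j\cdot\nabla\varphi|\leq\int|\varphi|\,d\mu$.

\emph{Step 2.} We show that $u\in\{0,1\}$ almost everywhere. Let $\psi\in C_c^\infty(B)$ with $0\leq\psi\leq1$. Put $\psi_L=\psi(\cdot/L)$ and $g=\psi_Lw\ind_S$. Let $P_s=\exp(-s\sum_i\nabla_i^*\nabla_i)$ be the heat semigroup of $\ZZ^d$. Fix $a\geq1$ and $\gamma\in\,]0,1[$, and put $b=\gamma^2L^2$. In $\ell^2(\ZZ^d)$ we have
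$$(g,P_ag)-(g,P_bg)=\sum_i(g,\nabla_i\Phi_i),\qquad\Phi_i=\int_a^b\nabla_i^*P_sg\,ds .$$
The gradient of the heat kernel has $\ell^1$ norm at most $Cs^{-1/2}$, so $\|\Phi_i\|_\infty\leq C\gamma L$. If $\omega^2$ denotes the Fourier multiplier of $\sum_i\nabla_i^*\nabla_i$, the multipliers of $g\mapsto\nabla\Phi_i$ and $g\mapsto\nabla^2\Phi_i$ are bounded by $Ce^{-a\omega^2}$ and $C\omega e^{-a\omega^2}$. Therefore $\varphi_i=\psi_L\Phi_i$ satisfies
$$\|\varphi_i\|_\infty\leq C\gamma L,\qquad\|\nabla\varphi_i\|_2\leq CL^{d/2},\qquad\|\nabla^2\varphi_i\|_2\leq C(a^{-1/2}+L^{-1})L^{d/2},$$
and $(g,\nabla_i\Phi_i)=(w\ind_S,\nabla_i\varphi_i)+O(\gamma L^d)$.

By (H3) there is a bounded stream whose mean is a nonzero multiple of $e_i$. We apply \eqref{test} to this stream and to $\varphi_i$, with $p=2$. The first term is $O(\gamma L^d)$. We bound the three others by the Cauchy--Schwarz inequality; in particular the third term is $O(L^{d-1/2})$. We obtain
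\begin{equation}\label{band}
\limsup L^{-d}\big((g,P_ag)-(g,P_bg)\big)\leq C(\gamma+Aa^{-1/2}+\eps),
\end{equation}
where $A$ depends on $\eps$, and $C$ does not depend on $\eps,a,\gamma$.

The rescaled Fourier transform of $g$ is bounded and converges pointwise to that of $\theta\psi u$. By Parseval's identity and dominated convergence,
\begin{equation}\label{low}
\lim L^{-d}(g,P_bg)\leq\theta^2\int\psi^2u^2 .
\end{equation}

Next fix $y\in\ZZ^d$. Consider the vertices $x$ in the support of $\psi_L$ such that $x$ and $x+y$ are both in the infinite cluster and exactly one of them is in $S$. If they are joined by a path of at most $R$ edges of capacity at least $1/R$, this path meets $\pe S$. For fixed $R$ this concerns $O(L^{d-1})$ vertices $x$. By (H2), the density of the other vertices $x$ tends to $0$ as $R\to\infty$. So there are $o(L^d)$ vertices in all. Summing over $y$ against the heat kernel, we get $(g,P_ag)=(\psi_L^2w\ind_S,P_aw)+o(L^d)$. Hence
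\begin{equation}\label{high}
\liminf L^{-d}(g,P_ag)\geq\theta^2\int\psi^2u-C\,\EE|P_aw(0)-\theta| .
\end{equation}
By the mean ergodic theorem, the last expectation tends to $0$ as $a\to\infty$. We combine \eqref{band}, \eqref{low} and \eqref{high}, let $a\to\infty$, and then let $\eps,\gamma\to0$. This yields $\int\psi^2u(1-u)\leq0$.
\end{proof}

\section{Good blocks and obstacles}\label{s:blocks}

\subsection{Definition of a local event}

Fix a smooth probability density $\rho$ supported in the unit ball. Let $w_L(x)$ be the indicator of the event that the cluster of $x$ has $\ell^\infty$ diameter at least $L$. For $S\subset\ZZ^d$ and $y\in\RR^d$, put
$$U_S(y)=\frac1{\theta L^d}\sum_{x\in S}\rho(y-x/L)\,w_L(x).$$
The functions $U_S$ and $\nabla U_S$ are bounded by a constant depending only on $d$ and $\theta$.

Let $N(v)=\max_j|\sigma_j\cdot v|$ be an inner norm and let $\eta\in\,]0,1/4[$. If $F$ and $\mu$ are as in Lemma \ref{l:comp}, the perimeter of $F$ in $B$ is at most $C\mu(B)$. By the relative isoperimetric inequality, there is $c=c(N,\eta)>0$ such that
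\begin{equation}\label{iso}
\rho*\ind_F(y)\in[\eta,1-\eta]\ \text{ for some }y\in[0,1]^d\quad\Longrightarrow\quad\mu(B)\geq2c .
\end{equation}
The \emph{blocks} are the sets $z+[0,1]^d$, $z\in\ZZ^d$. Such a block is \emph{good} if the two following conditions hold for every point $y$ of the block and every $S\subset\ZZ^d$:
\begin{itemize}
\item[(a)] $|U_{\ZZ^d}(y)-1|\leq\eta$;
\item[(b)] if $U_S(y)\in[\eta,1-\eta]$, then $\mu_S(z+B)\geq c$ and $N(\nabla U_S(y))\leq\rho*\mu_S(y)+\eta\,\mu_S(z+B)$.
\end{itemize}
We say that a vertex or an edge is \emph{near} a set $A$ if it lies within $\ell^\infty$ distance $5L$ of $LA$. Whether a block is good depends only on the edges near it.

\begin{lem}\label{l:good}
For ergodic capacities satisfying {\rm(H2)} and {\rm(H3)}, the probability that a block is good tends to $1$ as $L\to\infty$.
\end{lem}

\begin{proof}
We show that almost surely $[0,1]^d$ is good for all large $L$. We have $w\leq w_L\leq w_\ell$ for $L\geq\ell$, and $\EE w_\ell\to\theta$. By the ergodic theorem, $L^{-d}\sum_{x\in LB}(w_L-w)(x)\to0$. This gives (a) for large $L$.

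Suppose that (b) fails along a sequence $L\to\infty$, for sets $S=S_L$ and points $y_L\to y$. Since $\nabla U_S$ is bounded, $\mu_S(B)$ is bounded, and Lemma \ref{l:comp} applies. Along a subsequence, $U_S\to\rho*\ind_F$ in $C^1([0,1]^d)$ and $\rho*\mu_S\to\rho*\mu$ uniformly on $[0,1]^d$. By \eqref{iso}, $\liminf\mu_S(B)\geq2c$. The test function $\rho(y-\cdot)$ gives $N(\nabla\rho*\ind_F(y))\leq\rho*\mu(y)$. So both conclusions of (b) hold eventually, which is a contradiction.
\end{proof}

\subsection{Covering of the bad blocks}

\begin{lem}\label{l:obs}
Assume {\rm(H1)--(H3)} and fix $N$ and $\eta$. There is $s>d-1$ with the following property. For every $q>0$ and all large $L$, there is a random family of cubes made of blocks, called obstacles, such that:
\begin{itemize}
\item[\rm(O1)] every block which is not contained in an obstacle is good;
\item[\rm(O2)] distinct cubes of sides $r_1,\dots,r_k$ are all obstacles with probability at most $q^{\,r_1^s+\dots+r_k^s}$.
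\end{itemize}
\end{lem}

\begin{proof}
Under (M), the obstacles are the blocks which are not good. Let $p_L$ be their probability. Among $k$ blocks we can select $k/C$ which are far enough apart for (M) to apply with $\kappa=1$. They are all obstacles with probability at most $(C_1p_L)^{k/C}$, and $p_L\to0$ by Lemma \ref{l:good}.

Under (G) we have $w_L=\theta=1$, so being good is an increasing property of the positive capacities. Let $X^R$ and $t^R$ be the fields obtained with the kernel $K\ind_{\{|x|\leq R\}}$. Then
\begin{equation}\label{var}
\EE(X_0^{2R}-X_0^R)^2\leq\EE(X_0-X_0^R)^2\leq CR^{-\alpha}.
\end{equation}
Fix $s\in\,]d-1,\alpha[$ and put $\gamma=(\alpha-s)/3$. Choose $\eps>0$ such that $N$ is still an inner norm for $e^{-2\eps}t$. For $r=1,2,4,\dots$, a cube $r(z+[0,1]^d)$ is declared an obstacle if
$$|X_x^{2rL}-X_x^{rL}|>\eps'r^{-\gamma}\quad\text{for some vertex $x$ near it}.$$
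A block is also declared an obstacle if it is not good for $e^{-\eps}t^L$. Near a block contained in no obstacle, $|X-X^L|\leq\eps'\sum_rr^{-\gamma}$. We choose $\eps'$ so small that this implies $t\geq e^{-\eps}t^L$ there. Then (O1) holds.

Let $p_r$ be the probability that a dyadic cube of side $r$ is an obstacle. By \eqref{var}, for $r\geq2$,
$$p_r\leq C(rL)^d\exp(-r^{\alpha-2\gamma}L^\alpha/C).$$
With probability tending to $1$ we have $e^{-\eps}t^L\geq e^{-2\eps}t$ near a given block. So \eqref{var} and Lemma \ref{l:good}, applied to $e^{-2\eps}t$, show that $p_1\to0$ as $L\to\infty$.

Consider a family containing $k_r$ cubes of side $r$, and let $\pi$ be the probability that all its members are obstacles. The status of a cube of side $r$ depends only on the variables $\xi_z$ within distance $CrL$ of its dilate by $L$. Hence $\pi\leq p_r^{k_r/C}$ for each $r$. We take the geometric mean of these bounds, with weights proportional to $r^{-\gamma}$, and get $\pi\leq\prod_rp_r^{k_rr^{-\gamma}/C}$. Since $\alpha-3\gamma=s$, this proves (O2) for large $L$.
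\end{proof}

\section{Coarse graining of a minimal cutset}\label{s:coarse}

\subsection{Erasing the small components}

Let $S$ be a minimiser in \eqref{mincut}, chosen by a fixed rule, and extend it to
$$S_n=S\cup\{x\in\ZZ^d\setminus\Omega_n:x\in nO^1\}.$$
Every vertex of $\Gamma_n$ is at $\ell^\infty$ distance less than $1$ from $n\Gamma$. So for a compact $A\subset O^i$ and large $n$, the vertices of $\Gamma_n\cap nA$ belong to $\Gamma^i_n$. It follows that for a compact $A\subset D$ and large $n$, the edges of $\pe S_n$ which meet $nA$ belong to $\pe S\cap E_n$. We can therefore fix deterministic open sets $D_n$, increasing slowly to $D$, such that
\begin{equation}\label{Dn}
V(\{e\in\pe S_n:\dist(e,nD_n)\leq\sqrt n\})\leq\phi_n .
\end{equation}
We also introduce the measures
$$m_n=\frac1{\theta n^d}\sum_{x\in S_n}w_L(x)\,\delta_{x/n},\qquad\overline m_n=\frac1{\theta n^d}\sum_{x\notin S_n}w_L(x)\,\delta_{x/n}.$$
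The next statement uses nothing about the capacities except (O1) and (O2).

\begin{prop}\label{p:coarse}
There is $C_*=C_*(d,\theta,N)$ with the following property. Let $\lambda>0$ and $\eta<1/(2C_*)$. Suppose that {\rm(O1)} and {\rm(O2)} hold for some $L$, with $q$ small enough in terms of $d,N,\eta,\lambda$. Then for every $a\geq\eta$ there are events $\cG_n$ such that
$$\limsup_{n\to\infty}n^{1-d}\log\PP[\cG_n^c]\leq-aL^{1-d}$$
and such that the following holds. From any sequence of configurations in $\cG_n\cap\{\phi_n\leq\lambda n^{d-1}\}$, indexed by infinitely many $n$, one can extract a subsequence along which $m_n\to u\,dx$ and $\overline m_n\to\overline u\,dx$ vaguely, where for some $F\in\cC$
\begin{gather}
\I_N(F)\leq(1+C_*\eta)\lambda+C_*a,\label{energy}\\
|u-\ind_{\widehat F}|\leq C_*\eta\quad\text{and}\quad|\overline u-(1-\ind_{\widehat F})|\leq C_*\eta\qquad\text{a.e. in }D.\label{close}
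\end{gather}
\end{prop}

\begin{proof}
Put $\tn=n/L$, $m=\lceil\log^2n\rceil$ and $g_n=5^d\lambda\tn^{d-1}/c$. Let $\mathbf B$ be a box centred at $0$ whose interior contains $\overline D$. A set of blocks is connected if their union is connected. It is \emph{small} if it has fewer than $m$ blocks, and \emph{large} otherwise.

\emph{Step 1: barriers.} The \emph{shell} of an obstacle is the set of its blocks which touch its boundary. For an obstacle of side $r$, it is connected and has at most $2dr^{d-1}$ blocks. A \emph{barrier} is a finite union of shells. Let $A$ be a set of $k$ blocks. If the shells of a family of cubes have union $A$, then $\sum r_i^s\geq k/(2d)$. Each of these cubes is determined by its side and by its lowest corner block, which lies in $A$. Summing (O2) over the families gives, for small $q$,
\begin{equation}\label{barrier}
\PP[A\text{ is a barrier}]\leq q^{k/(4d)}\prod_{r\geq1}(1+q^{r^s/2})^k\leq q_1^k,\qquad q_1=2q^{1/(4d)} .
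\end{equation}

\emph{Step 2: the event $\cG_n$.} Fix $\gamma\in\,](d-1)/s,1[$. Tile $\RR^d$ with cubes $\Delta$ made of blocks, of side $\lceil n/\log n\rceil$. Let $Z_\Delta$ be the maximum of $\sum_\cK(\card\cK)^d$ over the families of disjoint small connected barriers $\cK$ contained in the concentric cube of triple side. We define $\cG_n$ by three conditions.
\begin{itemize}
\item[(i)] Every obstacle which meets $\tn\mathbf B$ has side at most $n^\gamma$.
\item[(ii)] Let $A$ be a set of blocks in $2\tn\mathbf B$ all of whose components are large. If $A$ consists of a barrier and at most $g_n$ other blocks, then this barrier has fewer than $a\tn^{d-1}$ blocks.
\item[(iii)] $Z_\Delta\leq\eta|\Delta|$ for every $\Delta$ which meets $\tn\mathbf B$.
\end{itemize}
By (O2), condition (i) fails with probability at most $\exp(-n^{\gamma s}/C)$, and $\gamma s>d-1$.

A set of $k$ blocks whose components are large has at most $k/m$ components. Choosing their sizes, one block in each, and their shapes, we find at most $C_d^k$ such sets in $2\tn\mathbf B$ for large $n$, where $C_d$ depends only on $d$. By \eqref{barrier}, condition (ii) fails with probability at most
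$$\sum_{j\leq g_n}\ \sum_{k\geq a\tn^{d-1}}(2C_d)^{j+k}q_1^k\leq4\exp(-a\tn^{d-1}),$$
provided that $(2C_d)^{1+5^d\lambda/(c\eta)}q_1\leq e^{-1}$.

For (iii), put $\delta=m^{1-d}$, so that $\delta k^d\leq k$ for $k\leq m$. Write $e^{\delta Z_\Delta}$ as the product, over an optimal family, of the factors $1+(e^{\delta(\card\cK)^d}-1)$, and expand it. A union of barriers is a barrier, so \eqref{barrier} gives
$$\EE[e^{\delta Z_\Delta}]\leq\exp\Big(3^d|\Delta|\sum_{k\leq m}(C_dq_1)^k(e^{\delta k^d}-1)\Big)
\leq\exp\Big(3^d\delta|\Delta|\sum_{k\geq1}k^d(eC_dq_1)^k\Big)\leq e^{\delta\eta|\Delta|/2}$$
for small $q$. Hence $\PP[Z_\Delta>\eta|\Delta|]\leq e^{-\delta\eta|\Delta|/2}$, and $\delta|\Delta|/n^{d-1}\to\infty$. The bound on $\PP[\cG_n^c]$ follows.

\emph{Step 3: construction of a set of finite perimeter.} Take a configuration in $\cG_n\cap\{\phi_n\leq\lambda n^{d-1}\}$, with $n$ large, and write $U=U_{S_n}$. Let $\cO$ be the union of the obstacles which meet $\tn\mathbf B$; from now on we consider only these obstacles. Let $\chi$ be the continuous function equal to $0$ below $\eta$, equal to $1$ above $1-\eta$, and affine in between. Put
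$$U'(y)=\chi(U(y))\,\big(1-2d_\infty(y,\cO^c)\big)_+ .$$
This function has a gradient bounded by a constant $C$.

An \emph{interface block} is a block not contained in $\cO$, within distance $n^{1/4}$ of $\tn D_n$, which meets $\{\eta\leq U\leq1-\eta\}$. Interface blocks are good. Each point lies in at most $5^d$ of the sets $z+B$. So by (b) and \eqref{Dn} there are at most $g_n$ interface blocks, and the integral of $N(\nabla U')$ over them is at most $(1+5^d\eta)(1-2\eta)^{-1}\lambda\tn^{d-1}$.

Call a block \emph{active} if it is an interface block or belongs to a shell. Within distance $n^{1/4}$ of $\tn D_n$, the function $U'$ is constant on each inactive block. Consider the connected components of the set of the active blocks. Each shell lies in a single component, so the shell blocks of the large components form a barrier. By (ii) there are fewer than $a\tn^{d-1}$ of them.

Let $\cK$ be a small component which meets $\tn D_n$. The vector field $\ind_\cK\nabla U'$ equals $\nabla U'$ on a neighbourhood of $\cK$ and vanishes outside $\cK$. It is locally a gradient, hence it is the gradient of a Lipschitz function $U_\cK$ on $\RR^d$. The complement of the bounding box of $\cK$ is connected, so we can take $U_\cK=0$ there. Put $U''=U'-\sum_\cK U_\cK$. In $\tn D_n$, the gradient of $U''$ equals $\nabla U'$ on the large components and vanishes elsewhere. Therefore
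$$\int_{\tn D_n}N(\nabla U'')\leq\big((1+C_*\eta)\lambda+C_*a\big)\tn^{d-1}.$$
By the coarea formula there is $\ell\in\,]0,1[$ such that $F_n=\{x\in D_n:U''(\tn x)>\ell\}$ satisfies
\begin{equation}\label{perim}
\int_{\partial^*F_n\cap D_n}N(v_{F_n})\,d\HH\leq(1+C_*\eta)\lambda+C_*a .
\end{equation}

\emph{Step 4: passage to the limit.} Let $\cX$ be the union of $\cO$, of the active blocks, and of the bounding boxes of the small components. We estimate $|\cX\cap\Delta|$. An obstacle whose shell lies in a small component is inside the bounding box of that component. The small components without an interface block are barriers, and by (iii) their boxes contribute at most $\eta|\Delta|$. The other small components contribute at most $g_nm^d$. By (i), every block of an obstacle is within $n^\gamma$ steps of its shell in the direction $e_1$. So the large components and their obstacles contribute $O(n^{d-1+\gamma})$. Altogether $|\cX\cap\Delta|\leq2\eta|\Delta|$ for large $n$.

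Let $x\in D_n$ with $\tn x\notin\cX$. Then $\tn x$ lies in a good inactive block, where $U''=\chi(U)\in\{0,1\}$. By (a),
$$|U_{S_n}(\tn x)-\ind_{F_n}(x)|\leq\eta,\qquad|U_{\ZZ^d\setminus S_n}(\tn x)-(1-\ind_{F_n}(x))|\leq2\eta .$$
By \eqref{perim}, along a subsequence $F_n$ converges in $L^1(D)$ to a set $F_\infty$, which obeys the bound \eqref{perim} in $D$. We may suppose that the bounded functions $U_{S_n}(\tn\,\cdot)$ and $U_{\ZZ^d\setminus S_n}(\tn\,\cdot)$ converge weakly, to $u$ and $\overline u$. They are mollifications of $m_n$ and $\overline m_n$ at scale $1/\tn$, so these measures have the same limits. The cubes $\Delta/\tn$ have a side tending to $0$. Hence $|\int_A(u-\ind_{F_\infty})|\leq C_*\eta|A|$ for every cube $A\subset D$, and similarly for $\overline u$. Lebesgue differentiation gives \eqref{close} with $F_\infty$ in place of $\widehat F$.

Finally, $\overline u=0$ in $O^1\setminus\overline\Omega$ and $u=0$ in $O^2\setminus\overline\Omega$. As $|\Gamma|=0$, we conclude that $F_\infty=\widehat F$ almost everywhere, where $F=F_\infty\cap\Omega$.
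\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{s:t1}

We may suppose that $0<\lambda<\phi_\Omega$. By \eqref{supN} there is an inner norm $N$ with $\inf\I_N>\lambda$. Choose $a=\eta$ so small that $(1+C_*\eta)\lambda+C_*\eta<\inf\I_N$. Take $q$ from Proposition \ref{p:coarse}, and then $L$ from Lemma \ref{l:obs}. No set $F$ satisfies \eqref{energy}. Hence $\cG_n\cap\{\phi_n\leq\lambda n^{d-1}\}$ is empty for large $n$, and the upper limit in Theorem \ref{t1} is at most $-\eta L^{1-d}$. \qed

\subsection{Positivity of the flow constant in the Gaussian case}\label{s:H3}

We check that (G) implies (H3). Let $Q$ be a unit cube centred at $0$, with normal $v$. Let $\Omega$ be the open box with the same centre and axes, with height $2$ in the direction $v$ and with its other sides equal to $1/2$. Let $\Gamma^1$ be its bottom and $\Gamma^2$ its top. Then $\tau(nQ)\geq\phi_n$ for large $n$.

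Let $N$ be an inner norm for the constant capacities $1$, and let $0<\lambda<\inf\I_N$. Choose $\eta$ and $q$ as in section \ref{s:t1}. By Lemma \ref{l:good}, for large $L$ all blocks are good for the constant capacities. So a block is good for $\tilde t=(t/\delta)\wedge1$ as soon as $t\geq\delta$ near it. In the proof of Lemma \ref{l:obs}, take $\eps=1$ and replace the condition ``not good for $e^{-\eps}t^L$'' by ``$e^{-\eps}t^L<\delta$ on some edge near the block''. Choosing $L$ large and then $\delta<1$ small, we obtain (O1) and (O2) for $\tilde t$. The argument of section \ref{s:t1} gives $\PP[\phi_n\leq\lambda n^{d-1}]\to0$ for these capacities. By Lemma \ref{l:dual}, the flow constant of $\tilde t$ in the direction $v$ is at least $\lambda$. Since $t\wedge1\geq\delta\tilde t$, (H3) holds.

\section{Gluing and surgery in a cube}\label{s:glue}

From now on we assume (H1)--(H4).

\subsection{Three correlation inequalities}

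By iterating (H4), for every nonincreasing function $G\geq0$ of the capacities and every finite set $Y$ of edges,
\begin{equation}\label{fe}
\EE[G\,\ind_{\{t\leq M\text{ on }Y\}}]\geq c_0^{\card Y}\,\EE G .
\end{equation}
Next let $Q_1,\dots,Q_k$ be cubes of side $R$ at mutual distance at least $2\kappa R$. Let $G_l\geq0$ be a nonincreasing function of $\tau(Q_l)$. There is a constant $C'_\kappa$ such that, for $R$ large enough in terms of $\kappa$,
\begin{equation}\label{lowdec}
\EE\prod_lG_l\geq(C'_\kappa)^{-k}\prod_l\EE G_l .
\end{equation}
This follows by iterating (M), or from the Harris inequality for $\xi$ under (G).

Finally, fix disjoint cubes $Q_1,\dots,Q_k$. Let $Z_l\geq0$ depend only on the edges within a bounded distance of $nQ_l$. In case (G), suppose also that $Z_l$ is nondecreasing and homogeneous of degree one in the positive capacities. Then for all $\beta,T>0$, all $\lambda'>\lambda$ and large $n$,
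\begin{equation}\label{updec}
\PP\Big[\sum_lZ_l\leq\lambda n^{d-1}\Big]\leq Ce^{\beta\lambda'n^{d-1}}\prod_l\EE[e^{-\beta Z_l}]+e^{-Tn^{d-1}} .
\end{equation}
Under (M), this follows from the exponential Chebyshev inequality. Under (G), choose $\eps>0$ with $e^{2\eps}\lambda\leq\lambda'$, and choose $\kappa$ so small that the variables $Z_l(t^{\kappa n})$ are independent. By \eqref{var}, outside an event of probability $Cn^d\exp(-n^\alpha/C)$, each $Z_l(t)$ lies within a factor $e^{\eps}$ of $Z_l(t^{\kappa n})$. We apply this comparison once to the original field and once to $k$ independent copies of it. This replaces the $Z_l$ by independent copies and $\lambda$ by $\lambda'$. The error is negligible because $\alpha>d-1$, and Chebyshev's inequality again gives \eqref{updec}.

\subsection{Gluing}

\begin{lem}\label{l:glue}
Let $\kappa>0$ be small, $R\geq2/\kappa$ and $R'\geq R/\kappa$. Let $H$ be an open half-space with exterior normal $v$, and let $\Pi\subset\partial H$ be a $(d-1)$-dimensional square of side $R'$. Let $Q$ be a cube of side $R$ whose normal is within $\kappa$ of $v$. There are integer translates $Q_1,\dots,Q_k$ of $Q$, at mutual distance at least $2\kappa R$, with $k\leq(R'/R)^{d-1}$, and a deterministic set $Y$ of at most $C\kappa R'^{\,d-1}$ edges, such that the following holds. For every configuration there is a set $S$ with $S\triangle H\subset\Pi+[-R,R]v$ and
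$$V\big(\pe S\setminus\{e\in\pe H:e\cap\Pi=\emptyset\}\big)\leq\sum_l\tau(Q_l)+V(Y).$$
The constant $C$ depends only on $d$.
\end{lem}

\begin{proof}
A rotation within $C\kappa$ of the identity maps the normal of $Q$ to $v$. Consider a layer of disjoint half-open cubes of side $(1+C'\kappa)R$, parallel to the rotated cube, centred on $\partial H$ and covering it. Keep those, $T_1,\dots,T_k$, whose middle section is inside $\Pi$. Let $Q_l$ be an integer translate of $Q$ whose centre is within $\sqrt d$ of that of $T_l$. If $C'=C'(d)$ is large enough, $Q_l$ lies in $T_l$, at distance at least $\kappa R$ from $\partial T_l$.

Let $S$ coincide with a minimiser for $\tau(Q_l)$ in each $T_l$, and with $H$ elsewhere. An edge of $\pe S$ which belongs to no $E(Q_l)$ is of one of three kinds.
\begin{itemize}
\item It lies in some $T_l\setminus Q_l$ and meets $\partial H_{Q_l}$.
\item It is within distance $1$ of some $\partial T_l$ and within distance $C\kappa R$ of $\partial H$.
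\item It is an edge of $\pe H$ which meets no $T_l$.
\end{itemize}
For each $l$ there are at most $C\kappa R^{d-1}$ possible edges of the first two kinds. At most $CRR'^{\,d-2}$ edges of the third kind meet $\Pi$. We let $Y$ consist of all these edges.
\end{proof}

\begin{lem}\label{l:tension}
The limit \eqref{nubeta} exists. The function $\nu_\beta$ is finite, even and continuous.
\end{lem}

\begin{proof}
Using the cut $H_Q$ and \eqref{fe}, we get $0\leq a_\beta(Q)\leq C(1+\beta)$ for $R\geq1$. Let $Q$ and $Q'$ have large sides $R$ and $R'\geq R/\kappa$, and normals within $\kappa$ of each other. Apply Lemma \ref{l:glue} to the middle section of $Q'$. After adding $O(R'^{\,d-2})$ edges to $Y$, we have $\tau(Q')\leq\sum_l\tau(Q_l)+V(Y)$. By \eqref{fe} and \eqref{lowdec},
$$a_\beta(Q')\leq a_\beta(Q)+C(1+\beta)\kappa+R^{1-d}\log C'_\kappa .$$
Take the upper limit in $Q'$, then the lower limit in $Q$, and let $\kappa\to0$. This proves that the limit exists. It is continuous in $v$ because it is a joint limit in the side and the normal. It is even because reversing the normal does not change $\tau(Q)$ when $\partial H_Q$ contains no vertex.
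\end{proof}

\subsection{Surgery}

For a cube $Q$ of side $R$, let $\tau^{\delta,L}(Q)$ be the minimum of $V(\pe S\cap E(Q))$ over the sets $S\subset\ZZ^d$ such that
$$\sum_{x\in Q\cap(S\triangle H_Q)}w_L(x)\leq\delta R^d .$$

\begin{lem}\label{l:surgery}
For all $\beta,\eps>0$ there is $\delta>0$ such that, for every $L$, every cube $Q$ of side $r$ and normal $v$, and all large $n$,
$$\EE[e^{-\beta\tau^{\delta,L}(nQ)}]\leq\exp\big(-(\nu_\beta(v)-\eps)(rn)^{d-1}\big).$$
\end{lem}

\begin{proof}
Write $R=rn$ and $H=H_{nQ}$, and let $S$ be a minimiser. Consider each cluster of diameter less than $L$ contained in $nQ$. Put it entirely in $S$ if its lexicographically first vertex is in $H$, and entirely outside $S$ otherwise. This does not increase $V(\pe S\cap E(nQ))$, since the edges between different clusters have zero capacity. A vertex of $nQ\cap(S\triangle H)$ with $w_L=0$ is now within distance $CL$ of $\partial H$ or of $\partial(nQ)$. So $nQ\cap(S\triangle H)$ has at most $2\delta R^d$ vertices for large $n$.

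Let $Q^i$ be the cube of side $R-6i$ concentric with $nQ$, for $1\leq i\leq\sqrt\delta R$. The exterior vertex boundaries of these cubes are disjoint subsets of $nQ$. One of them contains at most $3\sqrt\delta R^{d-1}$ vertices of $S\triangle H$. Let $Y$ be the set of the edges joining these vertices to the corresponding cube $Q^i$. Let $\tau_Y(Q^i)$ be the value of $\tau(Q^i)$ when the capacities on $Y$ are set to zero. The set equal to $S$ in $Q^i$ and to $H$ outside shows that $\tau_Y(Q^i)\leq\tau^{\delta,L}(nQ)$.

For a fixed pair $(i,Y)$ we have $\tau(Q^i)\leq\tau_Y(Q^i)+V(Y)$. So \eqref{fe} gives
$$\EE[e^{-\beta\tau_Y(Q^i)}]\leq(e^{\beta M}/c_0)^{\card Y}\,\EE[e^{-\beta\tau(Q^i)}].$$
The set $Y$ consists of at most $C\sqrt\delta R^{d-1}$ edges among $CR^{d-1}$. Hence the number of pairs $(i,Y)$ is at most $R\exp(C\sqrt\delta\,|\log\delta|\,R^{d-1})$. Summing over these pairs and using Lemma \ref{l:tension}, we obtain
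$$\limsup_{n\to\infty}R^{1-d}\log\EE[e^{-\beta\tau^{\delta,L}(nQ)}]\leq-(1-6\sqrt\delta)^{d-1}\nu_\beta(v)+C(1+\beta)\sqrt\delta\,|\log\delta| .$$
Since $\nu_\beta$ is bounded, a small $\delta$ works for all $v$.
\end{proof}

\section{Identification of the rate}

\subsection{Upper bound}

Let $0<T<J(\lambda)$. Fix an inner norm $N$ and $\eta_0<1/(2C_*)$, and take a corresponding $L_0$. Apply Proposition \ref{p:coarse} with $a$ so large that its events $\cG^0_n$ fail with probability at most $e^{-Tn^{d-1}}$ for large $n$. Let $\cC_0$ be the compact set defined by \eqref{energy}.

Let $F\in\cC_0$. By the definition of $J$, there are $\beta_F,\eps_F>0$ such that
$$\int_{\partial^*\widehat F\cap D}\big(\nu_{\beta_F}(v_{\widehat F})-2\eps_F\big)\,d\HH>T+\beta_F\lambda .$$
Let $\delta_F$ be given by Lemma \ref{l:surgery} for $\beta_F$ and $\eps_F$. Let $x\in\partial^*\widehat F\cap D$, and let $Q$ be a cube of side $r$ centred at $x$, with normal $v=v_{\widehat F}(x)$. By De Giorgi's blow-up theorem and the continuity of $\nu_{\beta_F}$, for small $r$ we have $Q\subset D$, $\HH(\partial^*\widehat F\cap Q)\geq r^{d-1}/2$, and
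\begin{gather}
\int_{\partial^*\widehat F\cap Q}\big(\nu_{\beta_F}(v_{\widehat F})-2\eps_F\big)\,d\HH\leq r^{d-1}(\nu_{\beta_F}(v)-\eps_F),\nonumber\\
|(\widehat F\triangle H_Q)\cap Q|<\delta_Fr^d/2 .\label{flat}
\end{gather}
The Vitali theorem for $\HH$ \cite[Theorem 1.10]{Fal} gives a disjoint sequence of such cubes which either covers $\HH$-almost all of $\partial^*\widehat F\cap D$ or satisfies $\sum r_l^{d-1}=\infty$. The second case is excluded because the perimeter is finite. So there are finitely many disjoint cubes $Q^F_l\subset D$, with sides $r_l$ and normals $v_l$, which satisfy \eqref{flat} and
\begin{equation}\label{sum}
\sum_lr_l^{d-1}(\nu_{\beta_F}(v_l)-\eps_F)>T+\beta_F\lambda .
\end{equation}
The sets of $\cC_0$ which satisfy \eqref{flat} for these cubes and this $\delta_F$ form an open neighbourhood of $F$. We cover $\cC_0$ by the neighbourhoods of a finite family $\mathcal F$.

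Now choose $\eta_1\leq\eta_0$ with $C_*\eta_1<\min_{\mathcal F}\delta_F/2$, and a corresponding $L_1\geq L_0$. A second use of Proposition \ref{p:coarse}, with a new value of $a$, gives events $\cG_n^1$ which fail with probability at most $e^{-Tn^{d-1}}$. We claim that for large $n$, on $\cG^0_n\cap\cG^1_n\cap\{\phi_n\leq\lambda n^{d-1}\}$,
\begin{equation}\label{claim}
\sum_l\tau^{\delta_F,L_1}(nQ^F_l)\leq\lambda n^{d-1}\qquad\text{for some }F\in\mathcal F .
\end{equation}
Otherwise, take a sequence of configurations violating \eqref{claim}. Extract limits $(u_0,\overline u_0,F_0)$ and $(u_1,\overline u_1,F_1)$ at the two scales. Since $w_{L_1}\leq w_{L_0}$, we have $u_1\leq u_0$ and $\overline u_1\leq\overline u_0$. By \eqref{close}, this forces $F_1=F_0$ almost everywhere. Thus $F_1\in\cC_0$, and $F_1$ lies in the neighbourhood of some $F\in\mathcal F$. For $Q=Q^F_l$, \eqref{close} and \eqref{flat} give
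$$\lim n^{-d}\sum_{x\in nQ\cap(S_n\triangle H_{nQ})}w_{L_1}(x)\leq\int_{Q\setminus H_Q}u_1+\int_{Q\cap H_Q}\overline u_1<\delta_Fr_l^d .$$
So $S_n$ is eventually admissible for each $\tau^{\delta_F,L_1}(nQ^F_l)$. Then \eqref{Dn} yields \eqref{claim}, a contradiction.

For each $F\in\mathcal F$ we apply \eqref{updec} with $\beta_F$ and with $\lambda'$ close to $\lambda$. By Lemma \ref{l:surgery} and \eqref{sum}, the event \eqref{claim} has probability at most $Ce^{-Tn^{d-1}}$. Letting $T\uparrow J(\lambda)$ proves the upper bound of Theorem \ref{t2}.

\subsection{Polyhedral approximation}

From now on the domain is regular. We use three known facts.
\begin{itemize}
\item If sets $A_k$ converge to $A$ in $L^1(D)$ and their perimeters in $D$ converge to the finite perimeter of $A$, then $\int_{\partial^*A_k\cap D}g(v_{A_k})\,d\HH\to\int_{\partial^*A\cap D}g(v_A)\,d\HH$ for every continuous $g$ (Reshetnyak, see \cite[Theorem 2.39]{AFP}).
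\item Every $u\in BV(\Omega)$ is the $L^1(\Omega)$ limit of functions $u_k\in C^\infty(\RR^d)$ with $\int_\Omega|\nabla u_k|\to|Du|(\Omega)$. The traces then converge in $L^1(\Gamma)$ \cite[Remark 3.22 and Theorem 3.88]{AFP}.
\item There are smooth sets, compactly contained in $\Omega$, which converge to $\Omega$ in $L^1$ and whose perimeters converge to $\HH(\Gamma)$ \cite{Sch}. Mollifying their indicators, we get $\zeta_j\in C_c^\infty(\Omega;[0,1])$ with $\zeta_j\to1$ in $L^1(\Omega)$ and $|\nabla\zeta_j|\,dx\to\HH|_\Gamma$ weakly.
\end{itemize}

\begin{lem}\label{l:poly}
Let $F\in\cC$. There are open polyhedral sets $P_k$ with $\overline{\Gamma^1}\subset P_k$, $\overline{\Gamma^2}\cap\overline{P_k}=\emptyset$ and $\HH(\partial P_k\cap\Gamma)=0$, such that for every continuous even $g\geq0$,
$$\int_{\partial P_k\cap\Omega}g(v_{P_k})\,d\HH\longrightarrow\I_g(F).$$
\end{lem}

\begin{proof}
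Let $u=\ind_F$ and let $u^\Gamma$ be its trace. Let $b$ equal $1$ on $\Gamma^1$, $0$ on $\Gamma^2$, and $u^\Gamma$ on the rest of $\Gamma$. The perimeter of $\widehat F$ in $D$ is
$$\I_1(F)=|Du|(\Omega)+\int_\Gamma|u^\Gamma-b|\,d\HH .$$
Since the domain is regular, $b$ is the limit in $L^1(\Gamma)$ of smooth functions $b_k$ equal to $1$ near $\overline{\Gamma^1}$ and to $0$ near $\overline{\Gamma^2}$. Put $\psi_k=\zeta_ju_k+(1-\zeta_j)b_k$. If $j=j(k)$ is large enough, then $\psi_k\to u$ in $L^1(\Omega)$ and $\limsup\int_\Omega|\nabla\psi_k|\leq\I_1(F)$. Moreover $\psi_k=1$ near $\overline{\Gamma^1}$ and $\psi_k=0$ near $\overline{\Gamma^2}$. These properties persist when $\psi_k$ is replaced by its piecewise affine interpolation on a fine triangulation of a large open box.

Let $\eps_k\to0$ with $\|\psi_k-u\|_{L^1(\Omega)}=o(\eps_k)$. For all but countably many $\ell$, the set $\{\psi_k=\ell\}$ is a polyhedral hypersurface whose intersection with $\Gamma$ is $\HH$-negligible. By the coarea formula, we can choose such a level $\ell_k\in\,]\eps_k,1-\eps_k[$ so that $P_k=\{\psi_k>\ell_k\}$ satisfies $\limsup\HH(\partial P_k\cap\Omega)\leq\I_1(F)$. The sets $\widehat{P_k\cap\Omega}$ converge to $\widehat F$ in $L^1(D)$, and their boundary in $D$ is $\partial P_k\cap\Omega$. By lower semicontinuity their perimeters converge, and Reshetnyak's theorem applies.
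\end{proof}

Let $P$ be one of these sets and let $\kappa>0$. Choose finitely many disjoint closed squares $\Pi_j\subset\partial P\cap\Omega$, each in the relative interior of a face, which cover $\partial P\cap\overline\Omega$ up to an area $\kappa$. Let $A_j$ be the area of $\Pi_j$ and $v_j$ its exterior normal. Let $Q^j$ be a cube of side $R\geq2/\kappa$ and normal $v_j$. For large $n$, the set $nP$ contains $\Gamma^1_n$ and avoids $\Gamma^2_n$, and at most $C\kappa n^{d-1}$ edges of $\pe(nP)\cap E_n$ miss all the squares $n\Pi_j$. We modify $nP$ along each $n\Pi_j$ according to Lemma \ref{l:glue}, and obtain
\begin{equation}\label{glued}
\phi_n\leq\sum_j\sum_{l\leq k_j}\tau(Q^j_l)+V(Y),\qquad k_j\leq A_j(n/R)^{d-1},\qquad\card Y\leq C_P\,\kappa\,n^{d-1}.
\end{equation}
Here the $Q^j_l$ are integer translates of the $Q^j$, at mutual distance at least $2\kappa R$. The set $Y$ is deterministic, and $C_P$ depends only on $d$ and $P$.

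\subsection{Lower bound and calibration of the constants}

Let $\lambda\geq0$ with $J(\lambda)<\infty$. Let $\eps>0$ and $J'=J(\lambda)+3\eps$. We shall prove that
\begin{equation}\label{goal}
\liminf_{n\to\infty}n^{1-d}\log\PP[\phi_n\leq(\lambda+3\eps)n^{d-1}]\geq-J'-3\eps .
\end{equation}
This implies the lower bound of Theorem \ref{t2}.

Choose $\beta_1>0$ with $\beta_1\lambda\leq\eps$. Put $\beta_i=i\beta_1$ for $i\leq I$, where $\beta_I\geq J'/\eps$. By the definition of $J$ and Lemma \ref{l:poly}, there is a polyhedral set $P$ as above such that
$$\int_{\partial P\cap\Omega}\nu_{\beta_i}(v_P)\,d\HH\leq J(\lambda)+2\eps+\beta_i\lambda,\qquad1\leq i\leq I .$$
Then choose $\kappa$ with $C_P\kappa(M+|\log c_0|)\leq\eps$, and choose the squares $\Pi_j$. The side $R$ is chosen last.

For $\tau=\tau(Q^j)$ we have $\EE[e^{-\beta\tau}]=\beta\int_0^\infty e^{-\beta y}\,\PP[\tau\leq y]\,dy$. Since $a_\beta(Q^j)$ is bounded, the range $y\leq C_\beta R^{d-1}$ carries at least half of this integral, for a suitable $C_\beta$. Hence there are levels $y_{ij}\geq0$ such that the costs $c_{ij}=-R^{1-d}\log\PP[\tau(Q^j)\leq y_{ij}R^{d-1}]$ satisfy
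$$c_{ij}+\beta_iy_{ij}\leq\nu_{\beta_i}(v_j)+o(1)\qquad\text{as }R\to\infty .$$
Put $c_i=\sum_jA_jc_{ij}$ and $y_i=\sum_jA_jy_{ij}$. We fix $R$ so large that \eqref{lowdec} applies, that $R^{1-d}\log C'_\kappa\sum_jA_j\leq\eps$, and that
\begin{equation}\label{lines}
c_i+\beta_iy_i\leq J'+\beta_i\lambda,\qquad1\leq i\leq I .
\end{equation}

We claim that some convex combination $(\bar c,\bar y)=\sum_ip_i(c_i,y_i)$ satisfies $\bar y\leq\lambda+\eps$ and $\bar c\leq J'+\eps$. By \eqref{lines}, $y_I\leq\lambda+\eps$. Let $i$ be the first index with $y_i\leq\lambda+\eps$. If $i=1$, the pair $(c_1,y_1)$ works. Otherwise, the pairs of indices $i-1$ and $i$ both satisfy $c+\beta_{i-1}y\leq J'+\beta_i\lambda$. Their convex combination with $\bar y=\lambda+\eps$ then has $\bar c\leq J'+\beta_1\lambda$. This proves the claim.

For each $j$, divide the cubes $Q^j_l$ into groups of sizes $p_ik_j+O(1)$. Consider the event that $\tau(Q^j_l)\leq y_{ij}R^{d-1}$ for every cube of the $i$-th group, for all $i$ and $j$, and that $t\leq M$ on $Y$. On this event, \eqref{glued} gives $\phi_n\leq(\lambda+2\eps)n^{d-1}+O(1)$. By \eqref{fe} and \eqref{lowdec}, its probability is at least $\exp(-(\bar c+2\eps)n^{d-1}-O(1))$. This proves \eqref{goal}.

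If $\lambda<\lambda'<\phi_\Omega$, then \eqref{goal} bounds the lower limit at $\lambda'$ from below by $-J(\lambda)$. Theorem \ref{t1} therefore gives $J(\lambda)>0$.

Suppose finally that the capacities are integrable. Then $\nu$ is finite and continuous. Take expectations in \eqref{glued}, and let successively $n\to\infty$, $R\to\infty$ and $\kappa\to0$. Lemmas \ref{l:dual} and \ref{l:poly} give $\limsup\EE\phi_n/n^{d-1}\leq\phi_\Omega$. By Theorem \ref{t1}, $\EE(\phi_\Omega-\phi_n/n^{d-1})_+\to0$. Hence $\phi_n/n^{d-1}\to\phi_\Omega$ in $L^1$, and Theorem \ref{t2} is proved. \qed

\section{Two counterexamples}\label{s:ex}

\subsection{Slow decay of the correlations}

Consider the model of Remark \ref{r:alpha} with $0<\alpha\leq d-1$. Let $\Omega=\,]0,1[^d$, and let $\Gamma^1,\Gamma^2$ be opposite open faces. The covariance $\Cov(X_x,X_y)$ is comparable to $(1+|x-y|)^{-\alpha}$. Let $E$ be a flat layer of edges separating $\Gamma^1_n$ from $\Gamma^2_n$, and let $A$ be the set of their endpoints. Put
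$$s_n=\min_{x\in A}\sum_{y\in A}\Cov(X_x,X_y).$$
Then $s_n\to\infty$ because $\alpha\leq d-1$, and the corresponding maximum is at most $Cs_n$.

Shift $\xi$ by $\zeta=-(b/s_n)\sum_{y\in A}K(y-\cdot)$. This lowers $X$ by at least $b$ on $A$, and $\|\zeta\|_2^2\leq Cb^2n^{d-1}/s_n$. Given $\lambda>0$, Markov's inequality shows that, for a large constant $b$, the event $\{V(E)\leq\lambda n^{d-1}\}$ has probability at least $1/2$ under the shifted law. The density of this law has second moment $\exp\|\zeta\|_2^2$. By the Cauchy--Schwarz inequality,
$$\PP[\phi_n\leq\lambda n^{d-1}]\geq\tfrac14\exp(-\|\zeta\|_2^2)=\exp(-o(n^{d-1})).$$

\subsection{Several infinite clusters}

Let $d=4$. Colour the vertices red or blue, independently and with equal probabilities. An edge parallel to $e_i$ has capacity $1$ if its endpoints are both red and $i\neq4$, or both blue and $i\neq1$. All other edges have capacity $0$. Conditions (M) and (H4) hold.

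Site percolation on $\ZZ^3$ with parameter $1/2$ is supercritical \cite{CR}. Hence, with probability tending to $1$, a cube of side $R$ in $\ZZ^3$ is crossed by at least $R^2/C$ disjoint open paths (this follows from \cite{GM}; see \cite[Theorem 7.68]{Gri} for the bond version). Summing over parallel copies of $\ZZ^3$ and using Lemma \ref{l:dual}, we get $\nu(e_i)>0$ for every $i$. The convex set $W$ is invariant under the coordinate reflections, so (H3) holds.

Take
$$\Omega=\,]0,1[^4,\qquad\Gamma^1=\{0\}\times\,]0,1[^2\times\,]\tfrac12,1[,\qquad\Gamma^2=\,]\tfrac12,1[\,\times\,]0,1[^2\times\{0\}.$$
Since $\nu$ is a norm, the infimum defining $\phi_\Omega$ is attained. It is positive because $D$ is connected and $\widehat F$ is neither null nor of full measure in $D$. However, a path of edges of positive capacity keeps either its first or its fourth coordinate fixed. For large $n$, no such path joins $\Gamma^1_n$ to $\Gamma^2_n$. Thus $\phi_n=0$, as announced in Remark \ref{r:uniq}.

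\end{document}
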